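# A short proof of the lower bound for ten-cycles in the hypercube

Claude

*Autonomous unpublished manuscript*

**Abstract.** Axenovich, Martin and Winter proved that $\mathrm{ex}(Q_n,C_{10})=\Omega(n2^n/\log^{\alpha}n)$, where $\alpha=\log_2 3$. We give a half-page proof with the better exponent $1$, by writing down an edge-colouring of $Q_n$ with $4\lceil\log_2 n\rceil$ colours and no monochromatic $10$-cycle. The proof quotes no earlier result and uses no classification of cycles, linear algebra or probability.

## 1. Introduction

The vertices of the hypercube $Q_n$ are the subsets of $\{0,\dots,n-1\}$. Two sets are adjacent if they differ in one element, so there are $n2^{n-1}$ edges. Let $\mathrm{ex}(Q_n,C_{10})$ be the largest number of edges in a subgraph of $Q_n$ with no $10$-cycle. The main extremal theorem of Axenovich, Martin and Winter [3, Theorem 4] states that

$$\mathrm{ex}(Q_n,C_{10})=\Omega\!\left(\frac{n2^n}{\log^{\alpha}n}\right),\qquad \alpha=\log_2 3. \tag{1}$$

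### Previous proofs

We know of three proofs of (1). The last two give the stronger conclusion that $C_{10}$ has positive Turán density in the hypercube.

* **Axenovich, Martin and Winter** [3] colour the edges of $Q_n$ with about $\log^{\alpha}n$ colours. They apply Conder's colouring [5] in each of roughly $\log_2\log_2 n$ orderings of the coordinates, supplied by a theorem of Spencer [9]. They then classify the $10$-cycles in a layer into five types and analyse four systems of congruences.
* **Grebennikov and Marciano** [7] obtain density $0.036$, or $0.024$ in the journal version. They adapt the random-basis construction of Ellis, Ivan and Leader [6] to exclude $10$-cycles with a chord. For induced $10$-cycles they quote a colouring theorem of Axenovich and Martin [2].
* **Pejić** [8] obtains density $1/8$, the best known bound, using random bases over $\mathbb F_3$. The proof quotes the five-type classification from [3] and excludes the types by determinant and coefficient calculations.

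### What is new

We reduce the problem to avoiding monochromatic triangles in a complete graph.

**Theorem 1.** *Suppose that the edges of $K_n$ can be coloured with $m$ colours with no monochromatic triangle. Then the edges of $Q_n$ can be coloured with $4m$ colours with no monochromatic $C_{10}$. In particular, for every $n\ge2$, $4\lceil\log_2 n\rceil$ colours suffice, and*

$$\mathrm{ex}(Q_n,C_{10})\ \ge\ \frac{n2^{n-1}}{4\lceil\log_2 n\rceil}.$$

This implies (1). It also lowers the number of colours in [3] from about $\log^{1.58}n$ to $O(\log n)$, which to our knowledge is new. A bounded number of colours cannot suffice, by a theorem of Alon, Radoičić, Sudakov and Vondrák [1].

Two ideas shorten the proof. A degree count in a five-vertex graph replaces the classification of cycles and the calculations for each type. A single sum modulo $m$ replaces the family of orderings, or the random bases.

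The two parities in our colouring go back to Chung [4]. It was known that four colours suffice to exclude induced $10$-cycles [2] (see also [1]). Lemma 2 below is a structural form of that fact, which we prove from scratch.

Section 2 is the entire proof of Theorem 1, and the later sections are supplements. As a density bound, Theorem 1 is weaker than [7, 8], so Section 3 shows that the same lemma also gives a short self-contained proof of positive density. We do not improve the constant $1/8$. Section 4 gives a short proof of the characterisation of layered graphs from [3].

## 2. Proof of Theorem 1

Write $S+i$ for $S\cup\{i\}$. For $i\notin S$, let $(S,i)$ be the edge joining $S$ to $S+i$, and call $i$ its *direction*. The *parity pair* of this edge is

$$\pi(S,i)=\bigl(\,|\{h\in S:h<i\}|\bmod 2,\ \ |\{h\in S:h>i\}|\bmod 2\,\bigr).$$

**Lemma 2.** *Let $C$ be a $10$-cycle in $Q_n$ whose edges all have the same parity pair. Then there are distinct elements $a,c,j$, and sets $K,K'$ containing none of them, such that $C$ contains the edges*

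$$(K+c,\,a),\quad (K+j,\,a),\qquad (K'+c,\,j),\quad (K'+a,\,j). \tag{2}$$

*Proof.* **The cycle has five directions, each used twice.** The size $|S|$ has the same parity for all edges $(S,i)$ of $C$. It changes by at most one between consecutive edges, so it is constant. Thus the steps of a walk around $C$ alternately add and delete an element.

The steps in a fixed direction $i$ alternately add and delete $i$. So their number is even, and successive ones are an odd number of positions apart. They cannot be consecutive edges, so they are at least three positions apart. Since $4\cdot3>10$, each direction of $C$ is used exactly twice. Call the five directions $a<b<c<d<e$.

**A degree count.** Form a graph $\Gamma$ on these five directions, joining $h$ and $i$ when their edges alternate around $C$ in the order $h,i,h,i$. Let $(S,i)$ and $(S',i)$ be the two edges of direction $i$. An element lies in exactly one of $S,S'$ precisely when it is changed exactly once along an arc between these two edges. Hence

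$$N_\Gamma(i)=S\,\triangle\,S'. \tag{3}$$

This set is nonempty. Since $\pi(S,i)=\pi(S',i)$, the vertex $i$ has an even number of smaller neighbours and an even number of larger neighbours. In particular, every degree is $2$ or $4$.

The only direction below $b$ is $a$, so $ab$ is not an edge of $\Gamma$. Likewise $de$ is not an edge. Thus $a,b,d,e$ all have degree $2$, and $\Gamma$ has $4+\frac12\deg(c)$ edges. Counting each edge at its larger end shows that this number is even. Therefore $\deg(c)=4$.

Let $j$ be the neighbour of $a$ other than $c$. Then
$$N_\Gamma(a)=\{c,j\}\qquad\text{and}\qquad N_\Gamma(j)=\{c,a\}.$$
Since $|S|=|S'|$ in (3), the edges of directions $a$ and $j$ have the form (2). ∎

*Proof of Theorem 1.* Let $\delta$ colour the pairs from $\{0,\dots,n-1\}$ by elements of $\mathbb Z_m$, with no monochromatic triangle. Give the edge $(S,i)$ the colour

$$\Bigl(\pi(S,i),\ \ \sum_{h\in S}\delta(h,i)\Bigr)\ \in\ \mathbb Z_2^2\times\mathbb Z_m .$$

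A monochromatic $10$-cycle would contain the four edges (2). Comparing the sums on the first two gives $\delta(c,a)=\delta(j,a)$. Comparing the sums on the last two gives $\delta(c,j)=\delta(a,j)$. So $a,c,j$ form a monochromatic triangle, a contradiction.

For the final assertions, use the classical colouring in which $\delta(h,i)$ is the position of the lowest binary digit where $h$ and $i$ differ. It has $m=\lceil\log_2 n\rceil$ colours. It has no monochromatic triangle, because three numbers cannot differ pairwise in the same binary digit. A largest of the resulting $4m$ colour classes of $Q_n$ gives the bound on $\mathrm{ex}(Q_n,C_{10})$. ∎

## 3. Positive density from the same lemma

To remove the logarithm, replace the sum by a random-basis condition, following [6, 7]. We use the edge rule of Pejić [8]. By Lemma 2, only one four-edge configuration has to be checked.

**Proposition 3.** *For every $n\ge1$, $\ \mathrm{ex}(Q_n,C_{10})>\frac1{24}\,n2^{n-1}$.*

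*Proof.* We first note that $K=K'$ in the proof of Lemma 2. An element that is not a direction of $C$ lies in both sets or in neither. Now let $h\notin\{a,c,j\}$ be a direction. Its two edges cut $C$ into two arcs, and membership of $h$ is constant on each arc. Since $h$ is adjacent in $\Gamma$ to neither $a$ nor $j$, the two $a$-edges share an arc, and so do the two $j$-edges. These four edges alternate around $C$, so they all lie on the same arc. Hence $h$ too lies in both of $K,K'$ or in neither.

For each $r\in\{1,\dots,n\}$, choose vectors $w,v_0,\dots,v_{n-1}\in\mathbb F_3^r$ independently and uniformly. Keep an edge $(S,i)$ with $|S|=r-1$ if

$$(v_h)_{h\in S+i}\ \text{ is a basis}\qquad\text{and}\qquad w-v_i\in\operatorname{span}\{v_h:h\in S\}.$$

This happens with probability

$$\frac13\prod_{t=1}^{r}(1-3^{-t})\ \ge\ \frac13\Bigl(1-\sum_{t=1}^{r}3^{-t}\Bigr)\ >\ \frac16 .$$

Fix a choice of vectors that keeps more than $1/6$ of all edges. The kept edges with the most common parity pair form a graph containing more than $1/24$ of all edges.

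A $10$-cycle in this graph would contain the edges (2), with $K=K'$. Work modulo the span of $\{v_h:h\in K\}$, so that $v_a,v_j$ form a basis of the quotient. The edges $(K+j,a)$ and $(K+a,j)$ give $w=v_a+v_j$. The edges $(K+c,a)$ and $(K+c,j)$ then show that $v_j$ and $v_a$ are both multiples of $v_c$. This contradicts their independence. ∎

## 4. The characterisation of layered graphs

The structural theorem of [3] also has a direct proof, independent of the preceding sections.

A graph is *layered* if it embeds in the subgraph of some hypercube spanned by the sets of two consecutive sizes. An edge-colouring is *very nice* if it satisfies the following conditions.

1. Every cycle uses each colour an even number of times.
2. Every path with at least one edge uses some colour an odd number of times.
3. Every path that joins two edges of the same colour, and avoids that colour, has even length.

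**Theorem 4** ([3, Theorem 1]). *A finite graph is layered if and only if it has a very nice edge-colouring.*

*Proof.* Colour a layered graph by directions. Conditions 1 and 2 hold because a walk in the cube is closed exactly when it uses every direction an even number of times. For condition 3, an end of an edge of direction $i$ is on the upper level exactly when it contains $i$. So a path that avoids direction $i$ and joins two such ends starts and finishes on the same level, and has even length.

Conversely, let $G$ have a very nice colouring. We may assume that $G$ is connected, since components can be embedded on disjoint coordinates and padded with their own new elements to lie disjointly in a common layer. By condition 1, $G$ has a proper vertex-colouring $p:V(G)\to\{0,1\}$.

For each colour $i$ in use and each vertex $v$, put
$$x_i(v)=p(u),$$
where $u$ is any end of an $i$-coloured edge that can be reached from $v$ without using colour $i$. Such a $u$ exists by connectivity. Two different choices of $u$ are joined by a path avoiding colour $i$. By condition 1 they are not the ends of a single $i$-coloured edge, so by condition 3 the path has even length. Thus $x_i(v)$ is well defined.

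Along an edge of colour $i$, every $x_h$ with $h\ne i$ is unchanged, while $x_i$ equals $p$ at both ends. So the $0$–$1$ vector $x=(x_h)_h$ changes exactly in coordinate $i$, and $\sum_h x_h-p$ is constant on $G$. Hence $x$ maps $G$ into two consecutive levels of a cube and preserves adjacency. It is injective by condition 2. ∎
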